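\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\DeclareMathOperator{\Log}{Log}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf Two conjectures of Davis on sums of \\ reciprocals of binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove two congruences modulo powers of $2$ which were conjectured by Davis for the sum
$\sum_{k=0}^n\binom nk^{-1}$, and we find all the $2$-adic integers at which this sum can be defined.
For every odd prime $p$ we show that the corresponding set of $p$-adic integers has Hausdorff dimension zero.
\end{abstract}

\section{Introduction}
In 2012, Davis \cite{Da:12} asked at which $p$-adic integers one can evaluate
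$$f(n)=\sum_{k=0}^{n}\binom nk^{-1}.$$
Let $x_e$ be the least non-negative residue of $x\in\ZZ_p$ modulo $p^e$. Then $f(x)$ is called
{\it $p$-definable} if the sequence $f(x_e)$ converges in $\QQ_p$, and the limit is taken as its value.
This is obviously the case for $x\in\NN=\{0,1,2,\dots\}$, and Davis proved it for $x=-1$.
He also showed that there are no other examples when $p$ is odd, under a condition on $p$; his result covers all odd $p<10^8$.

The prime $2$ behaves differently, and there the question was left open. It is shown in \cite{Da:12} that
$f(x)$ is not $2$-definable for $x=-2,-3,\dots$, and that it is $2$-definable when the ones in the binary expansion
of $x$ are extremely sparse. In order to go further, Davis conjectured in \cite[Conjectures 1.2 and 1.4]{Da:13} that
\begin{align*}
\nu\bigl(f(2^e+k)-f(k)\bigr)&\geq e-2\alpha(k)-2 &&\mbox{for $0\leq k<2^e$,}\\
\nu\bigl(f(2^e+2k+1)-f(2k+1)\bigr)&\geq e-2\lg(k+3)+2\nu(k+1) &&\mbox{for $0\leq k<2^{e-1}$,}
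\end{align*}
where $\nu$ is the $2$-adic valuation, $\alpha(k)$ is the number of ones in the binary expansion of $k$,
and $\lg(k)=\lfloor\log_2k\rfloor$. He checked both for $e\leq 15$, and he proved one of two estimates which together
would give the second. The first would imply that $f(x)$ is $2$-definable whenever the excess of zeros over ones among the
first $e$ digits of $x$ tends to infinity.

We prove both conjectures, including the cases of equality observed in \cite{Da:13}.
We also answer the original question for $p=2$: if $x\neq-1$ then
$$f(x)\ \mbox{is $2$-definable}\quad\mbox{if and only if}\quad \lim_{e\to\infty}\,(2^e-x_e-e)=+\infty,$$
and in this case
$$f(x)=-(x+1)\sum_{j=1}^{\infty}\frac{2^j}{x+1+j}.$$
In particular, the $2$-adic integers at which $f$ is {\sl not} definable form a set of Hausdorff dimension zero.

The formulas that we need are collected in the next section. In Section 3 we show that for every odd prime,
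with no extra condition, it is the set where $f$ {\sl is} definable that has dimension zero. The results for $p=2$ are proved in Section 4.

\section{Known and new formulas for the sum}
Let
$$S(N)=\sum_{k=1}^{N}\frac{2^k}{k},$$
and let $\Log$ denote the $p$-adic logarithm. We will use the following known facts, the last one only in Theorem \ref{T45}.

\begin{enumerate}
\item[(i).] (\cite{St:47}, \cite{Ro:81}) For $n\geq 0$
$$f(n)=\frac{n+1}{2^{n+1}}\,S(n+1).$$

\item[(ii).] (see \cite{Go:97}) In $\QQ_2$
$$\sum_{k=1}^{\infty}\frac{2^k}{k}=-\Log(-1)=0.$$

\item[(iii).] (Strassmann's theorem, see \cite{Go:97}) Let $c_s\to0$ in $\QQ_p$, and assume that $|c_s|_p<|c_{s_0}|_p$ for all $s>s_0$.
Then $\sum_{s\geq0}c_st^s$ has at most $s_0$ zeros in $\ZZ_p$.

\item[(iv).] (the $p$-adic form of Baker's theorem, \cite{Br:67}, \cite{Ka:71}) Let $\gamma_1,\dots,\gamma_r\in\CC_p$ be multiplicatively
independent algebraic numbers with $|\gamma_i-1|_p<1$. Then $1,\Log\gamma_1,\dots,\Log\gamma_r$ are linearly independent over $\overline{\QQ}$.
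\end{enumerate}

It is classical that (ii) forces $S(N)$ to be divisible by a high power of $2$.
By keeping the whole tail of the series, we turn the finite sum $f(n)$ into a $2$-adic partial fraction expansion.

\begin{thm}\label{T21} For $n,e\geq0$ we have in $\QQ_2$
\begin{equation}\label{E21}
f(n)=-(n+1)\sum_{j=1}^{\infty}\frac{2^j}{n+1+j}
\end{equation}
and
\begin{equation}\label{E22}
f(2^e+n)-f(n)=-\sum_{j=1}^{\infty}T_j,\quad\mbox{where}\quad T_j=\frac{j\,2^{e+j}}{(n+1+j)(2^e+n+1+j)}.
\end{equation}
\end{thm}
\begin{proof} By (ii), $S(n+1)=-\sum_{j\geq1}2^{n+1+j}/(n+1+j)$, and \eqref{E21} follows from (i).
Since $\sum_{j\geq1}2^j=-2$, we can rewrite \eqref{E21} as
$$f(n)=2+\sum_{j=1}^{\infty}\frac{j\,2^j}{n+1+j}.$$
Subtracting this from the same formula for $2^e+n$ gives \eqref{E22}.
\end{proof}

The denominators in \eqref{E22} are controlled by the following lemma.

\begin{lem}\label{L22} Let $e\geq0$ and $m\geq1$.
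\begin{enumerate}
\item[(a)] If $m\neq2^e$ then $\nu(m)\leq1+\log_2|m-2^e|$.
\item[(b)] Let $m=n+1+j$ with $0\leq n<2^e$ and $j\geq1$, and let $w=\nu\bigl(m(2^e+m)\bigr)$. If $m\neq2^e$ then
$$w\leq2\alpha(n)+2\alpha(j)\quad\mbox{and}\quad w\leq2\lg(m).$$
If $m=2^e$ then $w$ exceeds each of these two bounds by exactly $1$.
\end{enumerate}
\end{lem}
\begin{proof} Let $t=\nu(m)$. If $t\leq e$ then $2^t$ divides $m-2^e$, and if $t>e$ then $m-2^e\geq2^{t-1}$. This proves (a).

For (b), assume first that $t<e$. Then $w=2t\leq2\lg(m)$. Moreover $n+j\equiv-1\pmod{2^t}$, so the lowest $t$ binary digits
of $n$ and $j$ are complementary, and $t\leq\alpha(n)+\alpha(j)$.

Otherwise $m=c\,2^e$ with $c\geq1$, and $j=(c-1)2^e+(2^e-1-n)$. Hence
$$w=2e+\nu\bigl(c(c+1)\bigr),\qquad \alpha(n)+\alpha(j)=e+\alpha(c-1),\qquad\lg(m)=e+\lg(c).$$
This settles the case $c=1$. Let $c\geq2$. If $c$ is even then $\nu(c)\leq\alpha(c-1)$, and if $c$ is odd then
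$\nu(c+1)\leq\alpha(c)=\alpha(c-1)+1$. In both cases
$$\nu\bigl(c(c+1)\bigr)\leq\alpha(c-1)+1\leq2\alpha(c-1)\leq2\lg(c).$$
\end{proof}

\section{Some results for odd primes}
In this section $p$ is any odd prime. The series in (ii) now diverges, and the size of $S(N)$ depends on the
leading digits of $N$. Let $\omega=\lim_{i\to\infty}2^{p^i}\in\ZZ_p$, so that $\omega^p=\omega$ and
$2^{p^i}\equiv\omega\pmod{p^{i+1}}$. A dash on a sum means that the index is prime to $p$.
For a sequence $\mathbf d=(d_1,d_2,\dots)$ of digits in $\{0,\dots,p-1\}$ we set
$$[\mathbf d]_r=d_1p^{r-1}+d_2p^{r-2}+\dots+d_r\quad\mbox{and}\quad
\Theta(\mathbf d)=\sum_{r=1}^{\infty}p^{r-1}\sideset{}{'}\sum_{1\leq l\leq[\mathbf d]_r}\frac{\omega^l}{l}.$$
The function $\Theta$ is continuous on the compact space of all sequences of digits.
We say that $\mathbf d$ is {\it null} if $\Theta(d_i,d_{i+1},\dots)=0$ for every $i\geq1$.

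\begin{lem}\label{L31} Let $x\neq-1$, let $x+1=\sum_{i\geq0}y_ip^i$ be the $p$-adic expansion, and put
$$\mathbf y_e=(y_{e-1},y_{e-2},\dots,y_0,0,0,\dots).$$
If $f(x)$ is $p$-definable then every limit point of $(\mathbf y_e)_{e\geq1}$ is null.
\end{lem}
\begin{proof} Let $N=[\mathbf y_e]_e<p^e$. Each $k$ with $1\leq k\leq N$ can be written uniquely as $p^{e-r}l$,
where $1\leq r\leq e$, $p\nmid l$ and $1\leq l\leq[\mathbf y_e]_r$. Therefore
$$p^{e-1}S(N)=\sum_{r=1}^{e}p^{r-1}\sideset{}{'}\sum_{1\leq l\leq[\mathbf y_e]_r}\frac{2^{p^{e-r}l}}{l}
\equiv\Theta(\mathbf y_e)\pmod{p^e}.$$
For large $e$ we have $N=x_e+1$ and $|N|_p=|x+1|_p$. By (i), $S(N)=2^Nf(x_e)/N$ stays bounded, and so
$\Theta(\mathbf y_e)\to0$. Thus $\Theta$ vanishes at every limit point.
Deleting the first digit of $\mathbf y_e$ gives $\mathbf y_{e-1}$, hence the tails of a limit point are limit points as well.
\end{proof}

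A null sequence is determined by very few of its digits.

\begin{lem}\label{L32} If two null sequences begin with the same word, and this word contains at least $p-2$ non-zero digits,
then they are equal.
\end{lem}
\begin{proof} Suppose not, and write the sequences as $u\mathbf a$ and $u\mathbf b$, where $u$ is their longest common initial word and $a_1<b_1$.
Let $v$ be a final segment of $u$, possibly empty, let $h$ be its length, and let $m$ be the integer that it represents in base $p$.
Since $\omega^{p^rm}=\omega^m$,
$$0=\Theta(v\mathbf b)-\Theta(v\mathbf a)=p^h\omega^mG(m),\quad\mbox{where}\quad
G(t)=\sum_{r=1}^{\infty}p^{r-1}\sideset{}{'}\sum_{[\mathbf a]_r<l\leq[\mathbf b]_r}\frac{\omega^l}{l+p^rt}.$$
As $v$ varies, $m$ takes at least $p-1$ different values. On the other hand, for $t\in\ZZ_p$ we can expand
$G(t)=\sum_{s\geq0}g_s(-pt)^s$, where $g_s\in\ZZ_p$ and
$$g_s\equiv\sum_{a_1<l\leq b_1}\frac{\omega^l}{l^{s+1}}\pmod p.$$
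This sum has between $1$ and $p-1$ terms, and its indices are distinct and non-zero modulo $p$. By Vandermonde's determinant,
$g_{s_0}$ is a unit for some $s_0\leq p-2$. Then by (iii) the function $G$ has at most $p-2$ zeros in $\ZZ_p$, which is a contradiction.
\end{proof}

\begin{thm}\label{T33} For any odd prime $p$, the set of $x\in\ZZ_p$ such that $f(x)$ is $p$-definable has Hausdorff dimension zero.
If $x$ is in this set and the runs of zeros in the expansion of $x+1$ have bounded length, then $x$ is rational.
\end{thm}
\begin{proof} Let $W_n$ be the set of words of length $n$ with which some null sequence begins.
By Lemma \ref{L32}, such a word is determined by the positions and the values of its first $p-2$ non-zero digits
(or of all of them, if there are fewer). Hence $|W_n|\leq(np)^{p-2}$.

Let $x\neq-1$ be such that $f(x)$ is $p$-definable, and let $B_e=(y_{e-1},\dots,y_{e-n})$.
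By Lemma \ref{L31} and by compactness, $B_e\in W_n$ for all large $e$.
For a fixed $q\geq1$ and any $i\geq1$, the numbers with $B_e\in W_n$ for all $e>qn$ are covered by $p^{qn}|W_n|^i$ balls of radius $p^{-(q+i)n}$.
So our set lies in a countable union of sets of dimension at most
$$\frac{(p-2)\log(np)}{n\log p},$$
and this tends to $0$ as $n\to\infty$.

If the runs of zeros are bounded, choose $n$ so that every $B_e$ has at least $p-2$ non-zero digits.
For large $e$ the word $(B_e,y_{e-n-1})$ is in $W_{n+1}$. By Lemma \ref{L32} there is then a map $\psi$ from the finite set of words
of length $n$ to itself such that $B_{e-1}=\psi(B_e)$ for all large $e$.
These $B_e$ lie in the image of every iterate of $\psi$, so they are periodic points of $\psi$.
Since $\psi$ permutes its periodic points, the digits of $x+1$ are eventually periodic.
\end{proof}

Theorem \ref{T33} does not remove Davis's condition from his full classification for odd primes.
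By Lemma \ref{L31}, it would be enough for that purpose to show that $(0,0,\dots)$ is the only null sequence.
We expect this to hold for every odd $p$, but we have no proof.

\section{Proof of the conjectures and of the criterion}
From now on $p=2$. We begin with the two congruences.

\begin{thm}\label{T41} For $0\leq k<2^e$
$$\nu\bigl(f(2^e+k)-f(k)\bigr)\geq e-2\alpha(k)-2,$$
with equality if and only if $k=2^e-2$ or $k=2^e-4$.
\end{thm}
\begin{proof} We use \eqref{E22} with $n=k$. Let $\delta(j)=j+\nu(j)-2\alpha(j)$. By Lemma \ref{L22}(b)
\begin{align*}
\nu(T_j)&\geq e-2\alpha(k)+\delta(j)&&\mbox{if $k+1+j\neq2^e$,}\\
\nu(T_j)&= e-2\alpha(k)+\delta(j)-1&&\mbox{if $k+1+j=2^e$.}
\end{align*}
Now $j-2\alpha(j)$ is the sum of the numbers $2^i-2$, where $2^i$ runs over the powers of $2$ in the binary expansion of $j$.
Hence $\delta(1)=\delta(3)=-1$, and $\delta(j)\geq0$ for all other $j$.

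If $k=2^e-2$ or $k=2^e-4$, then exactly one term has valuation $e-2\alpha(k)-2$ and the others have larger valuation.
For any other $k$, all the terms have valuation at least $e-2\alpha(k)-1$.
\end{proof}

\begin{thm}\label{T42} For $e\geq1$ and $0\leq k<2^{e-1}$
$$\nu\bigl(f(2^e+2k+1)-f(2k+1)\bigr)\geq e-2\lg(k+3)+2\nu(k+1),$$
with equality if and only if $k=2^{e-1}-2$.
\end{thm}
\begin{proof} Let $s=\nu(k+1)$, $\lambda=\lg(k+3)$ and $B=e-2\lambda+2s$. Note that $s\leq e-1$ and $B\leq e$.
We use \eqref{E22} with $n=2k+1$. It is enough to show that $\nu(T_j)>B$ for all $j$, except that $\nu(T_2)=B$ when $k=2^{e-1}-2$.

If $j$ is odd then $\nu(T_j)=e+j>B$. If $j=2i$ with $\nu(i)<s$, then both factors of the denominator of $T_j$ have
valuation $\nu(i)+1$, and
$$\nu(T_{2i})=e+2i-\nu(i)-1>B.$$
It remains to consider $j=2i$ with $\nu(i)\geq s$. By Lemma \ref{L22}(b)
\begin{equation}\label{E41}
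\nu(T_{2i})\geq e+2i+\nu(i)-1-2\lg(k+1+i)-\varepsilon,
\end{equation}
where $\varepsilon=1$ if $k+1+i=2^{e-1}$, and $\varepsilon=0$ otherwise. Equality holds when $\varepsilon=1$.

Let $i=1$, so that $s=0$. If $\varepsilon=0$ then \eqref{E41} gives $\nu(T_2)\geq B+1$.
The case $\varepsilon=1$ is the case $k=2^{e-1}-2$; there $\lg(k+2)=\lambda=e-1$, and $\nu(T_2)=B$.

Let $i\geq2$ and $r=\lceil\log_2(i/2)\rceil$. Then $k+1+i\leq(k+3)\,i/2<2^{\lambda+1+r}$, so $\lg(k+1+i)\leq\lambda+r$. By \eqref{E41}
$$\nu(T_{2i})-B\geq2i+\nu(i)-2-2r-2s\geq2i-2-2r-\nu(i).$$
The last expression equals $1$, $2$, $2$ for $i=2$, $3$, $4$, and it is at least $2i-2-3\log_2i>0$ for $i\geq5$.
\end{proof}

These congruences alone do not decide definability, because they depend on all the ones in the expansion of $x$.
Only very long runs of ones really matter. Let
$$d_e=2^e-1-x_e,$$
which is the least non-negative residue of $-1-x$ modulo $2^e$.

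\begin{thm}\label{T43} For $x\in\ZZ_2$ with $x\neq-1$ the following statements are equivalent:
\begin{enumerate}
\item[(a)] $f(x)$ is $2$-definable;
\item[(b)] $d_e-e\to+\infty$ as $e\to\infty$;
\item[(c)] $x\notin\{-2,-3,\dots\}$ and $j-\nu(x+1+j)\to+\infty$ as $j\to\infty$.
\end{enumerate}
When they hold, and also for $x=-1$,
\begin{equation}\label{E42}
f(x)=-(x+1)\sum_{j=1}^{\infty}\frac{2^j}{x+1+j}.
\end{equation}
\end{thm}
\begin{proof} Assume (b). Then $d_e$ is unbounded, so $-1-x\notin\NN$. For $j\geq1$ let $t=\nu(x+1+j)$.
Since $j\equiv d_t\pmod{2^t}$, we have $j\geq d_t$. Separating the cases $t\leq j/2$ and $t>j/2$, we get
$$j-t\geq\min\Bigl(\frac j2,\ \inf_{e>j/2}(d_e-e)\Bigr),$$
and (c) follows.

Assume (c), which also holds for $x=-1$. Let $t=\nu(x_e+1+j)$. If $t\leq e$ then $t\leq\nu(x+1+j)$.
If $t>e$ then $j\geq2^t-2^e\geq2^{t-1}$. Therefore
$$\nu\Bigl(\frac{2^j}{x_e+1+j}\Bigr)\geq\min\bigl(j-\nu(x+1+j),\ j-1-\log_2j\bigr).$$
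The right-hand side does not depend on $e$ and tends to infinity with $j$.
So we can put $n=x_e$ in \eqref{E21} and pass to the limit term by term. This proves (a) and \eqref{E42}.

Finally assume that $x\neq-1$ and that (b) fails. Then there is a constant $C$ such that $d_e\leq e+C$ for infinitely many $e$.
Take such an $e$, large enough, and write $d=d_e$. Then $1\leq d<2^{e-1}$ and $\nu(d)=\nu(x+1)$, and moreover
$$x_{e-1}=2^{e-1}-1-d\quad\mbox{and}\quad x_e=2^{e-1}+x_{e-1}.$$
By \eqref{E22}
$$f(x_e)-f(x_{e-1})=-\sum_{j=1}^{\infty}\frac{j\,2^{e-1+j}}{(2^{e-1}+j-d)(2^e+j-d)}.$$
The term $j=d$ has valuation $d+\nu(d)-e\leq C+\nu(x+1)$.
For $j\neq d$ we apply Lemma \ref{L22}(a) to both factors of the denominator.
Since $|j-d|\leq jd$ and $j-2\log_2j\geq-1$, such a term has valuation at least
$$e-3+j-2\log_2|j-d|\geq e-4-2\log_2(e+C).$$
For large $e$ this exceeds $C+\nu(x+1)$. Hence $\nu\bigl(f(x_e)-f(x_{e-1})\bigr)\leq C+\nu(x+1)$ for infinitely many $e$, and (a) fails.
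\end{proof}

\begin{cor}\label{C44} The set $E$ of $x\in\ZZ_2$ such that $f(x)$ is not $2$-definable has Hausdorff dimension zero,
and it contains a dense $G_\delta$ set. Its only algebraic elements are $-2,-3,-4,\dots$
\end{cor}
\begin{proof} If $x\in E$ then $d_e\leq2e$ for infinitely many $e$. For a given $e$ this condition defines at most $2e+1$ balls
of radius $2^{-e}$, and $\sum_e(2e+1)2^{-e\sigma}$ converges for every $\sigma>0$. So $E$ has dimension zero.
On the other hand, $E$ contains all $x$ such that $1\leq d_e\leq e$ for infinitely many $e$. This is a $G_\delta$ set, and it is dense
because it contains $-2,-3,\dots$

Let $x\notin\{-2,-3,\dots\}$ be algebraic, with minimal polynomial $P\in\ZZ[X]$. For $j\geq1$ the integer $P(-1-j)$ is not zero,
and it is divisible in $\ZZ_2$ by $x+1+j$. Hence $\nu(x+1+j)=O(\log j)$, and condition (c) of Theorem \ref{T43} holds.
\end{proof}

At a rational point the series \eqref{E42} can be expressed by logarithms, and this tells us the nature of the new values.

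\begin{thm}\label{T45} If $x\in\ZZ_2$ is rational but not an integer, then $f(x)$ is transcendental.
\end{thm}
\begin{proof} Let $a/b$ be the fractional part of $x$, with $b$ odd and $0<a<b$. By Corollary \ref{C44} and \eqref{E42},
$f(x)=q_0+q_1\Lambda$ with $q_0,q_1\in\QQ$, $q_1\neq0$ and
$$\Lambda=\sum_{j=0}^{\infty}\frac{2^j}{a+bj}=-\frac{1}{b\,\beta^a}\sum_{\zeta^b=1}\zeta^{-a}\Log(1-\zeta\beta),$$
where $\beta\in\CC_2$ satisfies $\beta^b=2$. Let $\gamma_1,\dots,\gamma_r$ be a maximal multiplicatively independent subset of the numbers $1-\zeta\beta$.
Then there are integers $q\geq1$ and $n_{\zeta,i}$ such that $(1-\zeta\beta)^q=\prod_i\gamma_i^{n_{\zeta,i}}$ for all $\zeta$.

Suppose that $\Lambda$ is algebraic. By (iv), $\sum_\zeta\zeta^{-a}n_{\zeta,i}=0$ for every $i$.
Embed $\overline{\QQ}$ in $\CC$ so that $\beta$ becomes the real root $2^{1/b}$. Then
$$0=\sum_{\zeta^b=1}\zeta^{-a}\log|1-\zeta\beta|
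=\sum_{\zeta^b=1}\zeta^{-a}\Bigl(\log\beta-\sum_{k=1}^{\infty}\frac{\zeta^k+\zeta^{-k}}{2k\beta^k}\Bigr)
=-\frac b2\Bigl(\sum_{k\equiv a}\frac1{k\beta^k}+\sum_{k\equiv-a}\frac1{k\beta^k}\Bigr),$$
where $k\geq1$ and the congruences are modulo $b$. The last expression is negative, which is a contradiction.
\end{proof}

\end{document}
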